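\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\mff}{\mathfrak{f}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\lri}{\mathfrak{o}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\idealgr}{\triangleleft_{\textup{gr}}}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Graded ideals in $\mff_{3,3}$]{Counting graded ideals in the free
class-three Lie ring on three generators: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, elementary proof of the theorem of Lee and Voll on the
local graded ideal zeta functions of the free nilpotent Lie ring
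$\mff_{3,3}$. A two-term recursion due to Ramar\'e leads to a one-line
formula for these functions. The functional equation holds term by term
in this formula, and the cancellations which produce the denominator of
Lee and Voll can be seen without computing the numerator.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Graded ideals and their zeta functions}

Let $\lri$ be a compact discrete valuation ring whose residue field has
$q$ elements, for example a finite extension of $\Z_p$. Write
$\mff_{3,3}$ for the free nilpotent Lie ring of class three on three
generators. Commutator length defines a grading
\[
 \mff_{3,3}(\lri):=\mff_{3,3}\otimes_{\Z}\lri=L_1\oplus L_2\oplus L_3,
\]
which identifies this Lie algebra with the graded algebra of its lower
central series. The $\lri$-modules $L_1,L_2,L_3$ are free, of ranks
$3,3,8$; see \cite{Hall,Witt}. An ideal is \emph{graded} if it is the
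sum of its intersections with the $L_i$. Summing over the graded ideals
$I$ of finite index gives the \emph{graded ideal zeta function}
\[
 \zeta^{\idealgr}_{\mff_{3,3}(\lri)}(s)=\sum_I|\mff_{3,3}(\lri):I|^{-s},
\]
which we regard as a power series in $t=q^{-s}$.

\subsection{Main result}

We reprove \cite[Theorem~1.1]{LV1}, with a different explicit formula.
To state it, let $X$ and $Y$ be indeterminates. For a subset $S$ of
$[r]=\{1,\dots,r\}$ put $n_i=|S\cap[i]|$, so that $n_0=0$, and
\begin{equation}\label{def:kappa}
 u_i=X^{i-1-2n_{i-1}}Y,\qquad
 \kappa_r(S)=\prod_{i\in[r]\setminus S}\frac{1}{1-u_i}\;
             \prod_{i\in S}\frac{1}{1-u_i^{-1}}.
\end{equation}
The dependence of $n_i$ and $u_i$ on $S$ is suppressed throughout. For
$0\leq k\leq i$ put $\xi_{i,k}=X^{k(i-k)}Y^k$. Finally, let
\begin{gather*}
 A_k=X^2Y^3\,\xi_{2,k},\qquad B_k=X^2Y^5\,\xi_{5,k},\qquad
 C_k=Y^6\,\xi_{8,k},\\
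 J(a,b)=\frac{1+(X^{-1}+X^{-2})(a+b)+X^{-3}ab}{(1-a)(1-b)}.
\end{gather*}

\begin{thm}\label{thm:main}
For every compact discrete valuation ring $\lri$ we have
$\zeta^{\idealgr}_{\mff_{3,3}(\lri)}(s)=W(q,q^{-s})$, where
\begin{equation}\label{equ:main}
 W(X,Y)=\frac{1}{(1-Y)(1-XY)(1-X^2Y)}\sum_{S\subseteq[7]}
 \frac{\kappa_7(S)\,J(A_{n_2},B_{n_5})}{(1-C_{n_7})(1-C_{n_7+1})}.
\end{equation}
This rational function satisfies
\begin{equation}\label{equ:funeq}
 W(X^{-1},Y^{-1})=X^{34}Y^{23}\,W(X,Y).
\end{equation}
Moreover $W=N/D$, where
\begin{align*}
D={}&(1-Y)(1-XY)(1-X^2Y)(1-X^3Y^4)(1-XY^5)(1-X^2Y^5)\\
 &(1-Y^6)(1-X^7Y^7)(1-X^8Y^7)(1-X^8Y^8)(1-X^{12}Y^8)\\
 &(1-X^6Y^9)(1-X^{15}Y^9)(1-X^{16}Y^{10})(1-X^{15}Y^{11})\\
 &(1-X^{12}Y^{12})(1-X^7Y^{13})(1-Y^{14})
\end{align*}
has degrees $115$ in $X$ and $131$ in $Y$, and $N\in\Z[X,Y]$ has degrees
$81$ in $X$ and $108$ in $Y$.
\end{thm}

\subsection{Background and methodology}

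Zeta functions counting ideals in nilpotent Lie rings go back to
Grunewald, Segal, and Smith~\cite{GSS}. Lee and Voll \cite{LV1} express
the one above as a sum over pairs of partitions, weighted by Birkhoff's
formula for the number of submodules of a given type. Adapting a method
of Schein and Voll \cite{SV}, they sort these pairs into fifteen overlap
types and write the contribution of each type as a product of Gaussian
binomial coefficients and Igusa functions. The functional equation then
comes from the reciprocity theorem for Igusa functions. The common
denominator of their fifteen summands is larger than $D$; the assertions
about $N$ and $D$ rest on carrying out the summation, whose result is
too long to be printed there.

Later work has put the functional equation into wider contexts. It is
established for the graded ideal zeta functions of all free nilpotent
Lie rings, at almost all primes, in \cite{LV2} by $p$-adic integration.
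Reciprocity theorems for generalizations of Igusa functions are proved
in \cite{CSV} and, by elementary means, in \cite{AB}. These results do
not address the denominator~$D$.

We keep the first step of \cite{LV1}, a reduction to counting submodules
of finite modules, and reprove it as Proposition~\ref{pro:setup}. From
there on we do not sort submodules by type. Instead we remove one cyclic
summand at a time, using a recursion of Ramar\'e
\cite[Theorem~3.1]{Ramare}. The recursion and the closed formula it
yields (Lemma~\ref{lem:rec} and Proposition~\ref{pro:closed}) are taken
from that paper, which credits Bhowmik with the generating function form
of the closed formula and with one of the two auxiliary recursions; see
also \cite{Stehling}. We include the short proofs. What we add is the
application to $\mff_{3,3}$: the formula \eqref{equ:main}, the termwise
proof of \eqref{equ:funeq}, and the explanation of~$D$.

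Birkhoff's formula, the overlap types, and the reciprocity theorem for
Igusa functions are not needed, nor is any machine computation. Formula
\eqref{equ:main} has more than fifteen summands, but they follow a
single rule and are never treated one by one. (The first summand in
\cite{LV1} contains an Igusa function which is itself a sum over the
subsets of $[7]$.) The cancellations leading to $D$ come from the fact
that the sequence $(n_i)$ increases in steps of $0$ or $1$.

\subsection{Notation}

The maximal ideal of $\lri$ is $\mfp=\pi\lri$. A partition
$\lambda=(\lambda_1,\dots,\lambda_r)$ is a non-increasing sequence of
non-negative integers. We write $|\lambda|=\sum_i\lambda_i$ and
$M_\lambda=\bigoplus_i\lri/\mfp^{\lambda_i}$. For a finitely generated
$\lri$-module $M$ we put $\zeta_M(s)=\sum_H|M:H|^{-s}$, where $H$ runs
over the submodules of finite index. By \emph{inversion} we mean the
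substitution $(X,Y)\mapsto(X^{-1},Y^{-1})$.

\section{General preliminaries}

\subsection{Submodules of finite modules}

\begin{lem}[Ramar\'e]\label{lem:rec}
For each partition $\lambda$ there is a polynomial
$Z_\lambda\in\Z[X,Y]$ such that $\zeta_{M_\lambda}(s)=Z_\lambda(q,t)$
for all $\lri$. If $r\geq1$ and $\lambda^-=(\lambda_2,\dots,\lambda_r)$,
then
\begin{equation}\label{equ:rec}
 Z_\lambda(X,Y)=\frac{Z_{\lambda^-}(X,XY)}{1-Y}
 +\frac{Y^{\lambda_1}X^{|\lambda^-|}\,Z_{\lambda^-}(X,X^{-1}Y)}{1-Y^{-1}}.
\end{equation}
\end{lem}

\begin{proof}
If $|\lambda|=0$, then $Z_\lambda=1$ and both claims are clear. Otherwise
write $M=M_\lambda=K\oplus M'$, where $K=\lri e$ has length $\lambda_1$
and $M'=M_{\lambda^-}$. Note that $\mfp^{\lambda_1}M'=0$. Put
$M''=\mfp K\oplus M'$. We count the submodules $H\leq M$ in two ways.

If $H\not\leq M''$, then $H=H'+\lri(e+m)$, where $H'=H\cap M'$ and the
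coset $m+H'\in M'/H'$ is determined by $H$. Every pair $(H',m+H')$
occurs, because $\mfp^{\lambda_1}m=0$, and $|M:H|=|M':H'|$. Hence
\begin{equation}\label{equ:first}
 \zeta_M(s)=t\,\zeta_{M''}(s)+\zeta_{M'}(s-1).
\end{equation}
By induction on $|\lambda|$, this proves that $Z_\lambda$ exists.

If $H\cap K\neq0$, then $H$ contains $\mfp^{\lambda_1-1}K$, and
$M/\mfp^{\lambda_1-1}K\cong M''$. If $H\cap K=0$, then $H$ is the graph
of a homomorphism from a submodule $H'\leq M'$ to $K$, and
$|M:H|=q^{\lambda_1}|M':H'|$. As $\mfp^{\lambda_1}H'=0$, the number of
these homomorphisms is $|H'|=q^{|\lambda^-|}|M':H'|^{-1}$. Hence
\begin{equation}\label{equ:second}
 \zeta_M(s)=\zeta_{M''}(s)+t^{\lambda_1}q^{|\lambda^-|}\zeta_{M'}(s+1).
\end{equation}
Subtracting $t$ times \eqref{equ:second} from \eqref{equ:first} gives
\eqref{equ:rec} at $(X,Y)=(q,t)$. This holds for infinitely many $q$ and
all $s$, so it holds identically.
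\end{proof}

\begin{pro}\label{pro:closed}
With the convention $\lambda_{r+1}=0$,
\begin{equation}\label{equ:closed}
 Z_\lambda=\sum_{S\subseteq[r]}\kappa_r(S)
 \prod_{i=1}^r\xi_{i,n_i}^{\;\lambda_i-\lambda_{i+1}}.
\end{equation}
Inversion multiplies $\kappa_r(S)$ by
$(-1)^rX^{\binom r2}Y^r\,\xi_{r,n_r}^{-2}$.
\end{pro}

\begin{proof}
Apply \eqref{equ:rec} $r$ times, and let $S$ record the steps at which
the second summand is chosen. Before step $i$, the argument $Y$ has been
multiplied $i-1-n_{i-1}$ times by $X$ and $n_{i-1}$ times by $X^{-1}$,
so it has become $u_i$. The term belonging to $S$ is therefore
\[
 \kappa_r(S)\prod_{i\in S}u_i^{\lambda_i}X^{\lambda_{i+1}+\dots+\lambda_r}
 =\kappa_r(S)\prod_{i=1}^r\rho_i^{\lambda_i},\qquad
 \rho_i:=\begin{cases}X^{n_{i-1}}&\text{if }i\notin S,\\
 X^{n_{i-1}}u_i&\text{if }i\in S.\end{cases}
\]
For $0\leq k<i$ the definition of $\xi_{i,k}$ gives
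\begin{equation}\label{equ:xi}
 \xi_{i,k}=X^k\,\xi_{i-1,k},\qquad \xi_{i,k+1}=X^{i-1-2k}Y\,\xi_{i,k}.
\end{equation}
So $\rho_i=\xi_{i,n_i}/\xi_{i-1,n_{i-1}}$ in both cases. As
$\xi_{0,0}=1$, this proves \eqref{equ:closed}.

Inversion multiplies $1/(1-v)$ by $-v$, for any monomial $v\neq1$. The
$i$th factor of $\kappa_r(S)$ has this form, with $v=u_i$ if $i\notin S$
and $v=u_i^{-1}$ if $i\in S$. In both cases $v=X^{i-1}Y\rho_i^{-2}$.
Since $\rho_1\cdots\rho_r=\xi_{r,n_r}$, the second claim follows.
\end{proof}

\subsection{Lattices of rank three}

We recall two classical counts. First, the Hermite normal form gives
(cf.\ \cite[Proposition~1.1]{GSS})
\begin{equation}\label{equ:abelian}
 \zeta_{\lri^3}(s)=\sum_{e_1,e_2,e_3\geq0}q^{e_2+2e_3}t^{e_1+e_2+e_3}
 =\frac{1}{(1-t)(1-qt)(1-q^2t)}.
\end{equation}
Second, for a partition $\mu=(\mu_1,\mu_2,\mu_3)$ define
$\alpha_\mu=X^{2(\mu_1-\mu_3)}w_\mu\in\Z[X]$, where $w_\mu$ is
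\[
 1,\qquad 1+X^{-1}+X^{-2},\qquad\text{or}\qquad(1+X^{-1})(1+X^{-1}+X^{-2})
\]
according as $\mu$ has one, two, or three distinct entries.

\begin{lem}\label{lem:rank3}
There are $\alpha_\mu(q)$ lattices $\Lambda\leq\lri^3$ with
$\lri^3/\Lambda\cong M_\mu$. Moreover,
\begin{equation}\label{equ:J}
 \sum_{\mu}\alpha_\mu\,a^{\mu_1-\mu_2}b^{\mu_2-\mu_3}c^{\mu_3}
 =\frac{J(X^2a,X^2b)}{1-c}.
\end{equation}
\end{lem}

\begin{proof}
By the elementary divisor theorem, these lattices form one orbit of
$\GL_3(\lri)$. The stabilizer $\Gamma$ of
$\mfp^{\mu_1}\oplus\mfp^{\mu_2}\oplus\mfp^{\mu_3}$ is defined by the
conditions $g_{ij}\in\mfp^{\mu_i-\mu_j}$ for the $k$ pairs $(i,j)$ with
$\mu_i>\mu_j$; here $k\in\{0,2,3\}$. The weaker conditions
$g_{ij}\in\mfp$ define the stabilizer of a flag in $(\lri/\mfp)^3$, a
subgroup of index $q^kw_\mu(q)$. Comparing Haar measures, $\Gamma$ has
index $\prod_{\mu_i>\mu_j}q^{\mu_i-\mu_j-1}=q^{2(\mu_1-\mu_3)-k}$ in that
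subgroup. This proves the first claim.

Put $a'=X^2a$, $b'=X^2b$, and $w=1+X^{-1}+X^{-2}$. Summing geometric
series, $1-c$ times the left side of \eqref{equ:J} equals
\[
 1+w\Bigl(\frac{a'}{1-a'}+\frac{b'}{1-b'}\Bigr)
 +(1+X^{-1})w\,\frac{a'b'}{(1-a')(1-b')}=J(a',b').\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

For a partition $\mu=(\mu_1,\mu_2,\mu_3)$ let
$\ol\mu=(\mu_1,\mu_1,\mu_2,\mu_2,\mu_2,\mu_3,\mu_3,\mu_3)$. The next
statement is equivalent to \cite[Proposition~3.1]{LV1}.

\begin{pro}\label{pro:setup}
We have
\[
 \zeta^{\idealgr}_{\mff_{3,3}(\lri)}(s)=\zeta_{\lri^3}(s)
 \sum_\mu\alpha_\mu(q)\,Z_{\ol\mu}(q,t)\,t^{3\mu_1+2\mu_2+\mu_3}.
\]
\end{pro}

\begin{proof}
As $L_1$ generates the Lie algebra, a graded ideal of finite index is
the same as a triple of finite-index lattices $\Lambda_i\leq L_i$ with
$[\Lambda_1,L_1]\leq\Lambda_2$ and $[\Lambda_2,L_1]\leq\Lambda_3$. Fix
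one of the $\alpha_\mu(q)$ lattices $\Lambda_2$ with
$L_2/\Lambda_2\cong M_\mu$. It contributes a factor $t^{|\mu|}$, and the
choices of $\Lambda_1$ and $\Lambda_3$ are now independent.

Choose a basis $(f_1,f_2,f_3)$ of $L_2$ with
$\Lambda_2=\bigoplus_i\mfp^{\mu_i}f_i$. The bracket identifies $L_2$
with $\bigwedge^2L_1$, and the pairing
$L_1\times\bigwedge^2L_1\to\bigwedge^3L_1\cong\lri$ is perfect. Let
$(z,y,x)$ be the basis of $L_1$ dual to $(f_1,f_2,f_3)$. Then
$[x,y]$, $[x,z]$, $[y,z]$ are unit multiples of $f_1,f_2,f_3$, so
\[
 \Lambda_2=\mfp^{\mu_1}[x,y]\oplus\mfp^{\mu_2}[x,z]\oplus\mfp^{\mu_3}[y,z].
\]

Up to sign, the brackets of $ax+by+cz$ with $x,y,z$ are
\[
 b[x,y]+c[x,z],\qquad a[x,y]-c[y,z],\qquad a[x,z]+b[y,z].
\]
They all lie in $\Lambda_2$ if and only if $a,b\in\mfp^{\mu_1}$ and
$c\in\mfp^{\mu_2}$. Thus $\Lambda_1$ ranges over the sublattices of a
lattice of index $q^{2\mu_1+\mu_2}$, and contributes
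$t^{2\mu_1+\mu_2}\zeta_{\lri^3}(s)$.

The nine brackets of $[x,y],[x,z],[y,z]$ with $x,y,z$ span $L_3$, and
\[
 [[x,y],z]=[[x,z],y]-[[y,z],x]
\]
by the Jacobi identity. So the eight brackets other than $[[x,y],z]$
span $L_3$, and hence form a basis. Since $\mu_1\geq\mu_2\geq\mu_3$, the
same identity makes $\pi^{\mu_1}[[x,y],z]$ redundant among the nine
corresponding generators of $[\Lambda_2,L_1]$. Therefore
$L_3/[\Lambda_2,L_1]\cong M_{\ol\mu}$, and $\Lambda_3$ contributes
$Z_{\ol\mu}(q,t)$.
\end{proof}

\subsection{The explicit formula}

We keep track of the successive differences of $\mu$ by three further
variables $\mathbf T=(T_1,T_2,T_3)$. Put
\[
 G=\sum_\mu\alpha_\mu\,Z_{\ol\mu}\,
 T_1^{\mu_1-\mu_2}T_2^{\mu_2-\mu_3}T_3^{\mu_3}\in\Z[X,Y][[\mathbf T]]
\]
and
\[
 \wt A_k=X^2\xi_{2,k}T_1,\qquad \wt B_k=X^2\xi_{5,k}T_2,\qquad
 \wt C_k=\xi_{8,k}T_3.
\]

\begin{pro}\label{pro:G}
We have
\begin{equation}\label{equ:G}
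 G=\sum_{S\subseteq[7]}
 \frac{\kappa_7(S)\,J(\wt A_{n_2},\wt B_{n_5})}
 {(1-\wt C_{n_7})(1-\wt C_{n_7+1})}.
\end{equation}
\end{pro}

\begin{proof}
For $\lambda=\ol\mu$, the product in \eqref{equ:closed} is
$\xi_{2,n_2}^{\mu_1-\mu_2}\xi_{5,n_5}^{\mu_2-\mu_3}\xi_{8,n_8}^{\mu_3}$.
So \eqref{equ:J} gives
\[
 G=\sum_{S\subseteq[8]}
 \frac{\kappa_8(S)\,J(\wt A_{n_2},\wt B_{n_5})}{1-\wt C_{n_8}}.
\]
For $S\subseteq[7]$, add the terms belonging to $S$ and $S\cup\{8\}$.
With $u=u_8$ and $c=\wt C_{n_7}$ we have $\wt C_{n_7+1}=uc$ by
\eqref{equ:xi}, and
\[
 \frac{1}{(1-u)(1-c)}+\frac{1}{(1-u^{-1})(1-uc)}=\frac{1}{(1-c)(1-uc)}.
 \qedhere
\]
\end{proof}

Now let
\[
 \wt\Delta=\prod_{k=0}^2(1-\wt A_k)\prod_{k=0}^5(1-\wt B_k)
 \prod_{k=0}^8(1-\wt C_k),\qquad \wt P=\wt\Delta\,G.
\]
By \eqref{equ:G}, $\wt P$ is a polynomial in $\mathbf T$ over $\Q(X,Y)$.
By the definition of $G$, its coefficients lie in $\Z[X,Y]$. Hence
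$\wt P\in\Z[X,Y][\mathbf T]$.

We drop the tildes to indicate the substitution
$\mathbf T=(Y^3,Y^5,Y^6)$; this agrees with the earlier meaning of
$A_k,B_k,C_k$. The substitution turns $G$ into the series
\[
 F=\sum_\mu\alpha_\mu\,Z_{\ol\mu}\,Y^{3\mu_1+2\mu_2+\mu_3}\in1+Y\Z[X][[Y]].
\]
Thus $F=P/\Delta$, and by \eqref{equ:G} this rational function is the
sum over $S$ in \eqref{equ:main}. Proposition~\ref{pro:setup} and
\eqref{equ:abelian} now give
$\zeta^{\idealgr}_{\mff_{3,3}(\lri)}(s)=W(q,t)$.

\subsection{The functional equation}

Fix $S\subseteq[7]$ and put $n=n_7$. Inversion multiplies
\begin{itemize}
\item $\kappa_7(S)$ by $-X^{21}Y^7\xi_{7,n}^{-2}$, by
 Proposition~\ref{pro:closed};
\item $J(A_{n_2},B_{n_5})$ by $X^3$, directly from the definition of $J$;
\item $1/((1-C_n)(1-C_{n+1}))$ by $C_nC_{n+1}=X^7Y^{13}\xi_{7,n}^2$, by
 \eqref{equ:xi};
\item $1/((1-Y)(1-XY)(1-X^2Y))$ by $-X^3Y^3$.
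\end{itemize}
The product of these four factors is $X^{34}Y^{23}$ for every $S$. This
proves \eqref{equ:funeq}.

\subsection{The denominator}

The eighteen monomials occurring in $\Delta$ are
\begin{align*}
 A_0,\dots,A_2&=X^2Y^3,\ X^3Y^4,\ X^2Y^5,\\
 B_0,\dots,B_5&=X^2Y^5,\ X^6Y^6,\ X^8Y^7,\ X^8Y^8,\ X^6Y^9,\ X^2Y^{10},\\
 C_0,\dots,C_8&=Y^6,\ X^7Y^7,\ X^{12}Y^8,\ X^{15}Y^9,\ X^{16}Y^{10},\\
 &\qquad X^{15}Y^{11},\ X^{12}Y^{12},\ X^7Y^{13},\ Y^{14}.
\end{align*}
Comparing this list with $D$ shows that
\begin{equation}\label{equ:D}
 D=(1-Y)(1-XY)(1-X^2Y)\,\Delta/E,
\end{equation}
where $E=(1-A_0)(1-A_2)(1-B_1)(1+XY^5)$.

\begin{lem}\label{lem:cancel}
$E$ divides $P$ in the ring $R=\Q[X^{\pm1},Y^{\pm1}]$.
\end{lem}

\begin{proof}
The four displayed factors of $E$ are pairwise coprime, being binomials
in monomials whose exponent vectors $(2,3)$, $(2,5)$, $(6,6)$, $(1,5)$
are pairwise non-proportional. We may therefore treat them separately.

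Let $(U,V)$ be one of the pairs
\[
 (A_0,B_4),\qquad(A_2,B_0),\qquad(B_1,C_6).
\]
Then $V$ is a power of $U$, namely $U^3$, $U$, or $U^2$. For every
$S\subseteq[7]$ we have
\[
 n_2\leq n_5\leq n_2+3\qquad\text{and}\qquad n_7+1\leq n_5+3.
\]
Hence no summand in \eqref{equ:G} has both $1-\wt U$ and $1-\wt V$ in
its denominator. After multiplication by $\wt\Delta$, each summand is
thus divisible by $1-\wt U$ or by $1-\wt V$ in $\Q(X,Y)[\mathbf T]$. Now
$\wt U$ and $\wt V$ are units of $R$ times two different variables $T_i$
and $T_j$. So $\wt P$ vanishes when $T_i$ and $T_j$ are given the values
in $R$ for which $\wt U=\wt V=1$. Since $\wt P\in R[\mathbf T]$, division
with remainder yields
\[
 \wt P\in(1-\wt U)R[\mathbf T]+(1-\wt V)R[\mathbf T].
\]
Substituting $\mathbf T=(Y^3,Y^5,Y^6)$ gives
$P\in(1-U)R+(1-V)R=(1-U)R$. This deals with the first three factors.

The element $1+XY^5$ is prime in $R$. It divides $1-X^aY^b$ if and only
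if $a$ is even and $b=5a$, as one sees by setting $X=-Y^{-5}$. So among
the binomials in the denominators of \eqref{equ:main}, including those
of $\kappa_7(S)$, it divides only $1-B_5$. This binomial occurs only if
$n_5=5$. In that case $n_2=2$, and
\[
 J(A_2,B_5)=\frac{(1+XY^5)(1+Y^5+Y^{10})}{(1-X^2Y^5)(1-X^2Y^{10})}
 =\frac{1+Y^5+Y^{10}}{(1-X^2Y^5)(1-XY^5)}.
\]
Thus $F=P/\Delta$ can be written with a denominator prime to $1+XY^5$.
As $1+XY^5$ divides $\Delta$, it divides $P$.
\end{proof}

\subsection{Completion of the proof}

Put $N=DW$. By \eqref{equ:D} and Lemma~\ref{lem:cancel}, $N=P/E$ is a
Laurent polynomial. It also lies in $1+Y\Z[X][[Y]]$, because $D$ and $W$
do. Hence $N\in\Z[X,Y]$, with constant term~$1$.

The eighteen monomials appearing in the factors of $D$ have product
$X^{115}Y^{131}$. This gives the degrees of $D$, and shows that inversion
multiplies $D$ by $X^{-115}Y^{-131}$. Together with \eqref{equ:funeq} we
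obtain
\[
 N(X,Y)=X^{81}Y^{108}\,N(X^{-1},Y^{-1}).
\]
So every monomial of $N$ divides $X^{81}Y^{108}$, and $X^{81}Y^{108}$
itself occurs, as the partner of the constant term. Therefore $N$ has
degree $81$ in $X$ and degree $108$ in $Y$. \qed

\end{document}
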